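# Exact frequency laws and designable current reversals in a tube with vibrating walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drift of overdamped Brownian particles in a periodic tube with transversely vibrating walls is derived from the full two-dimensional dynamics. For any smooth wall and any amplitude that leaves the tube open, we prove an $\omega^2$ law at low frequency and an $\omega^{-1/2}$ law at high frequency, with exact coefficients. The second coefficient contains the Riemann zeta value $\zeta(1/2)$. These laws give an explicit wall for which the current must reverse. We also prove that, up to a positive factor, a suitable wall approximates any continuous velocity–frequency curve on a closed band of positive frequencies. A single sinusoidal vibration can therefore produce any finite number of reversals, arbitrarily close to prescribed frequencies.

## I. Introduction

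Brownian ratchets turn unbiased driving into directed motion by means of a broken symmetry [1,2]. Reversals of their current attract particular interest, because they can send different species in opposite directions. In ratchets built from energy barriers, a reversal can be placed at a chosen parameter value by tailoring the potential [1], and several successive reversals have been found [3].

In a narrow tube the confinement itself can rectify. Ai [4] simulated free particles in an asymmetric tube with vibrating walls. He reported a longitudinal current, one reversal with frequency, and fitted power laws for the characteristic frequencies. Oscillating boundaries were later studied by Ding, Jiang and Hou [5], and for active particles in Ref. [6]. Carusela and Rubí [7] found current inversion in a biased pulsating channel by solving the Fick–Jacobs equation numerically. The closest analytical work is by Marbach, Dean and Bocquet [8] and by Wang and coworkers [9], who obtained drift and dispersion to second order in the deformation of a slender channel. Reference [9] also observed that a very fast wall confines the particles to the region that it never visits.

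Here we treat the model of Ref. [4] without a one-dimensional reduction. We first find the current at both ends of the frequency axis, with no smallness assumption on the slope or the amplitude. We then use weakly corrugated walls to prove that reversals occur and can be designed at will. To our knowledge these results are new. They also show that some conclusions of Ref. [4] need revision.

## II. Model and Methods

In dimensionless units the tube is $|y|<r(x,t)$, where

$$r=h(x)+\beta(t),\qquad h=b+af(x),\qquad \beta=b_0\sin\omega t. \tag{1}$$

The profile $f$ is smooth, with period $L$ and mean zero. We take $a>0$ and $0<b_0<\min h$. Reference [4] uses

$$f_\Delta(x)=\sin kx+\tfrac{\Delta}{4}\sin 2kx,\qquad k=2\pi/L. \tag{2}$$

As in that work, the particles are independent, the wall drives no fluid flow, and the diffusivity is $D=k_BT/\eta$.

By symmetry we keep the upper half of the tube. One cell of it is $\Omega_\beta=\{0<y<h+\beta\}$, with $x$ taken modulo $L$ and area $A_\beta=L(b+\beta)$. The outward normal is $\mathbf n=(-\sin\phi,\cos\phi)$, where $\tan\phi=h'(x)$. We regard it as a field independent of $y$. The position $z=(x,y)$ obeys

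$$dz=\sqrt{2D}\,dW-\mathbf n\,d\ell+\mathbf e_y\,d\ell^0. \tag{3}$$

Here $W$ is a planar Wiener process, and the continuous nondecreasing processes $\ell$ and $\ell^0$ grow only on the wall and on the axis, respectively.

This is reflected Brownian motion in a moving domain [10]. Its transition density on the cell over one period $\tau=2\pi/\omega$ is continuous and, by the maximum principle, positive. It therefore approaches a unique time-periodic state. We write $\mathbb E$ for expectation in that state and $\langle\cdot\rangle$ for the additional average over a period. The mean velocity is $v=\mathbb E(x_\tau-x_0)/\tau$.

Let $F(z,t)$ be smooth and $\tau$-periodic, with $\partial_yF=0$ on the axis. Itô's formula gives

$$\langle\partial_tF+D\nabla^2F\rangle-\frac1\tau\mathbb E\int_0^\tau\mathbf n\cdot\nabla F\,d\ell=\begin{cases}0,&F\text{ periodic in }x,\\ v,&F-x\text{ periodic in }x.\end{cases}\tag{4}$$

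As in homogenization theory [11], let $X$ be the harmonic function in $\Omega_\beta$ with zero normal derivative and $X-x$ periodic. We choose its additive constant so that $\chi=\partial_\beta X$ has zero mean on every $\Omega_\beta$. Equation (4) then yields

$$v=\langle\dot\beta\chi\rangle. \tag{5}$$

Let $\bar F$ denote the mean of $F$ over $\Omega_\beta$. For $\mu$ imaginary or near zero, let $R_\mu F$ be the periodic, zero-mean solution of $(\mu-\nabla^2)R_\mu F=F-\bar F$ with zero normal derivative. Define

$$\Theta=R_\mu\chi,\qquad \alpha(\beta,\mu)=\overline{\partial_\beta\Theta}=-\frac1{A_\beta}\int_0^L\Theta(x,h+\beta)\,dx. \tag{6}$$

The last equality follows by differentiating $\int_{\Omega_\beta}\Theta=0$. By elliptic regularity, all these functions are smooth up to the boundary and in their parameters.

We also need two known facts. Let $H_\xi$ be the first positive value of a random walk with standard Gaussian steps, started at $\xi\le0$. First [12,13],

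$$\frac{\mathbb EH_0^2}{2\,\mathbb EH_0}=\rho=\frac{|\zeta(1/2)|}{\sqrt{2\pi}}\approx0.5826. \tag{7}$$

Second, $\mathbb EH_\xi$ and $\mathbb EH_\xi^2$ converge exponentially fast as $\xi\to-\infty$. This is the renewal theorem with exponential rate [14], which applies because $H_0$ has a density and an exponential moment.

## III. Analytical results and discussion

### A. Slow vibration and weak vibration

**Result 1.** *For every tube of the form (1), as $\omega\to0$,*

$$v=\frac{\omega^2}{\pi D}\int_{-b_0}^{b_0}\sqrt{b_0^2-\beta^2}\;\alpha(\beta,0)\,d\beta+O(\omega^4). \tag{8}$$

*As $b_0\to0$, uniformly for bounded $\omega$,*

$$v=\frac{b_0^2\omega^2}{2D}\operatorname{Re}\alpha(0,i\omega/D)+O(b_0^3). \tag{9}$$

The absence of a term linear in $\omega$ is expected when only one parameter is driven [15].

*Proof.* Let $\Pi(t)$ be a monomial in $\dot\beta,\ddot\beta,\dots$ with $j$ time derivatives in total, so that $\Pi=O(\omega^j)$. For $F=F(z,\beta)$, Eq. (4) applied to $\Pi R_0F$ gives

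$$\langle\Pi F\rangle=\langle\Pi\bar F\rangle+D^{-1}\langle\dot\Pi R_0F+\Pi\dot\beta\,\partial_\beta R_0F\rangle .$$

The last average consists of terms of the same type with $j+1$ derivatives. The reflection $t\to\pi/\omega-t$ shows that $\langle\Pi\bar F\rangle=0$ for odd $j$. Applying the identity three times to Eq. (5) leaves $v=D^{-1}\langle\dot\beta^2\alpha(\beta,0)\rangle+O(\omega^4)$, which is Eq. (8).

For $\mu=i\omega/D$, Eq. (4) applied to $e^{-ij\omega t}R_{j\mu}F$ gives

$$\langle e^{-ij\omega t}(F-\bar F)\rangle=D^{-1}\langle e^{-ij\omega t}\dot\beta\,\partial_\beta R_{j\mu}F\rangle .$$

With $j=1$ and $F=\chi$ we obtain

$$v=\frac{b_0^2\omega^2}{2D}\operatorname{Re}\langle(1+e^{-2i\omega t})\,\partial_\beta\Theta\rangle .$$

The cases $j=0,2$ let us replace $\partial_\beta\Theta$ by $\alpha(\beta,\mu)$, and hence by $\alpha(0,\mu)$, with an error $O(b_0)$ in the average. This proves Eq. (9). ∎

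### B. Fast vibration

Let $g=h-b_0$ be the innermost wall and $s$ its arc length. In this subsection $X$ is the harmonic coordinate of the narrowest cell, whose area is $A=L(b-b_0)$.

**Result 2.** *For every tube of the form (1), as $\omega\to\infty$,*

$$\boxed{\;v=|\zeta(\tfrac12)|\sqrt{\frac{2D^3}{\omega}}\;\frac{G}{A}+O(\omega^{-5/8}),\qquad G=\int\frac{dX}{ds}\,\frac{d\ln\cos\phi}{ds}\,ds,\;}\tag{10}$$

*where the integral runs over one period of the innermost wall.*

The mechanism is as follows. In one period a particle diffuses a distance of order $\sigma=\sqrt{2D\tau}$ into the region that the wall has vacated. The returning wall pushes it back along a field line of $\mathbf n$. These lines are curved, so the particle is also shifted along the wall.

The wall thus acts much like the projection step in a discretized reflected diffusion. Errors proportional to the square root of the time step, and the constant (7), are known for discretized diffusions near boundaries [16–18]. Here they govern a physical current.

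*Proof.* Shift time so that the wall is $y=g+B(t)$, where on $[0,\tau]$

$$B=b_0(1-\cos\omega t)\ge8b_0\,[\min(t,\tau-t)/\tau]^2 .$$

Time integrals below run over $[0,\tau]$, and $C$ denotes constants independent of $\sigma$. We write $Y=O_*(\sigma^\gamma)$ if $\mathbb E(|Y|^p\mid z_0)\le C_p\sigma^{p\gamma}$ for every $p\ge1$, uniformly in $z_0$.

Fix $0<2d<\min g$. Let $u(z)$ be a smooth nondecreasing function of $y-g$ that equals $y-g$ when $y-g\ge-d$ and is constant when $y-g\le-2d$. Put $d\Lambda=\sec\phi\,d\ell$. Itô's formula and Skorokhod's reflection lemma give

$$u_t=u_0+M_t-\Lambda_t,\qquad \Lambda_t=\max_{t'\le t}\,[u_0+M_{t'}-B(t')]^+, \tag{11}$$

where $u_0\le0$ and $dM=\sqrt{2D}\,\nabla u\cdot dW+D\nabla^2u\,dt$.

Let $M^*=\max|M_t|=O_*(\sigma)$. Both $\Lambda_\tau$ and $u_t^+$ are at most $M^*$. Equation (3), with the same lemma at the axis, then gives $\max|z_t-z_0|=O_*(\sigma)$. By the Burkholder–Davis–Gundy inequality,

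$$\max|M_t-S_t|=O_*(\sigma^2),\qquad S_t=\sqrt{2D}\,\nabla u(z_0)\cdot W_t .$$

*Step 1: mass near the wall.* Put $m=(1+u^2/\sigma^2)^{-3/2}$. Equation (4) with $F=u$ gives $\mathbb E\Lambda_\tau=O(\tau)$. Next take $F=\sqrt{\sigma^2+u^2}$. Its gradient is bounded and $\nabla^2F=m|\nabla u|^2/\sigma+O(1)$, so $\langle m|\nabla u|^2\rangle=O(\sigma)$. We have $|\nabla u|\ge1$ where $u\ge-d$, and $m=O(\sigma^3)$ elsewhere. Hence $\langle m\rangle=O(\sigma)$.

Given $z_0$, with probability at least $1/2$ we have $|u_t-u_0|\le C\sigma$ throughout the period, and then $m(z_t)\ge m(z_0)/C$. Therefore $\mathbb E\,m(z_0)=O(\sigma)$.

Let $\mathcal C$ be the event $\max(|M_t|+|S_t|)\ge|u_0|/2$. Outside it there is no contact with the wall. Markov's inequality gives $\Pr(\mathcal C\mid z_0)\le C_p\,m(z_0)^p$ for every $p$. The conditional Cauchy–Schwarz inequality now shows that

$$Y=O_*(\sigma^\gamma)\quad\Longrightarrow\quad\mathbb E(|Y|\mathbf 1_{\mathcal C})=O(\sigma^{\gamma+1}). \tag{12}$$

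In particular, $\mathbb E\int u^j\,d\ell=O(\sigma^{j+2})$ for $j=1,2$.

*Step 2: distribution of contacts.* Let $q(x)$ be smooth and periodic. In the narrowest cell solve $\nabla^2F=A^{-1}\int q\,ds$, with $\mathbf n\cdot\nabla F=q$ on the wall and $\partial_yF=0$ on the axis. Extend $F$ smoothly outward. Beyond the innermost wall, the equation and the wall condition hold with errors $O(u)$. Equation (4) gives

$$\frac1\tau\mathbb E\int q\,d\ell=\frac DA\int q\,ds+O(\sigma). \tag{13}$$

*Step 3: one period.* Set $\epsilon=\sigma^{1/4}\le1$ and

$$J=\max_{t\le\tau/2}(|S_t|-\epsilon B)+\max_{t\ge\tau/2}(|S_\tau-S_t|-\epsilon B).$$

For a scalar Wiener process, $\sup_{t\ge0}(|W_t|-t^2)$ has all moments. Brownian scaling and the lower bound on $B$ therefore give $J=O_*(\sigma^{4/3}\epsilon^{-1/3})=O_*(\sigma^{5/4})$.

Let $P=(u_0+S_\tau)^+$, which vanishes outside $\mathcal C$. In Eq. (11), use $J$ for upper bounds and $t'=\tau$ for the lower bound. This gives $\Lambda_{\tau/2}=O_*(\sigma^{5/4})$ and

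$$\Lambda_\tau=P+O_*(\sigma^{5/4}),\qquad u_\tau=\min(u_0+S_\tau,0)+O_*(\sigma^{5/4}). \tag{14}$$

At a contact time $t\ge\tau/2$ we have $B(t)=u_t\le M^*$. Hence

$$|M_t-M_\tau|\le\epsilon M^*+J+2\max|M-S|=O_*(\sigma^{5/4}).$$

Splitting the last integral below at $\tau/2$, we find

$$\int u\,d\Lambda=(u_0+M_\tau)\Lambda_\tau-\tfrac12\Lambda_\tau^2+\int(M_t-M_\tau)\,d\Lambda=\tfrac12P^2+O_*(\sigma^{9/4}). \tag{15}$$

*Step 4: mean depth of contact.* Let $w(\xi)$ be $\mathbb E(H_\xi^2/2-\rho H_\xi)$ minus its limit at $-\infty$. By Eq. (7), this expectation vanishes at $\xi=0$. Conditioning on the first Gaussian step $Z$ therefore gives

$$w(\xi)-\mathbb E\,w(\min(\xi+Z,0))=\mathbb E\left\{\tfrac12[(\xi+Z)^+]^2-\rho(\xi+Z)^+\right\}. \tag{16}$$

The function $w$ decays exponentially. So does $w'$, as one sees by differentiating the Gaussian density in Eq. (16).

Put $\sigma_x=\sigma\sec\phi(x)$ and $\Upsilon(x,u)=q(x)\,\sigma_x^2\,w(u/\sigma_x)$ for $u\le0$. Then

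$$|\partial_u\Upsilon|\le C\sigma e^{-|u|/(C\sigma)},\qquad|\partial_x\Upsilon|\le C\sigma^2e^{-|u|/(C\sigma)} .$$

Periodicity of the state gives $\mathbb E\Upsilon(x_\tau,u_\tau)=\mathbb E\Upsilon(x_0,u_0)$. Replace $(x_\tau,u_\tau)$ by $(x_0,\min(u_0+S_\tau,0))$. By Eq. (14) the error is $O_*(\sigma^{9/4})$. Outside $\mathcal C$ both values of $u$ lie below $u_0/2$, so there the error carries an extra factor bounded by $Cm(z_0)$. By Step 1, the mean error is $O(\sigma^{13/4})$.

If $u_0\ge-d$, then $S_\tau$ is conditionally Gaussian with variance $\sigma_{x_0}^2$, and Eq. (16) applies. Starting points with $u_0<-d$ contribute less than any power of $\sigma$. Consequently

$$\mathbb E\left[q(x_0)\left(\tfrac12P^2-\rho\sigma_{x_0}P\right)\right]=O(\sigma^{13/4}).$$

Insert Eqs. (14) and (15), and replace $x_0$ by $x_t$ inside the integrals at a cost $O_*(\sigma^3)$. All these errors vanish outside $\mathcal C$, so Eq. (12) applies. Absorbing a factor $\sec\phi$ into the arbitrary function $q$, we obtain

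$$\mathbb E\int q\,u\,d\ell=\rho\sigma\,\mathbb E\int q\sec\phi\,d\ell+O(\sigma^{13/4}). \tag{17}$$

*Step 5: the velocity.* Extend $X$ smoothly outward. Then $\nabla^2X=O((u^+)^2)$, and $\mathbf n\cdot\nabla X=\Gamma(x)u+O(u^2)$ for $u\ge0$, with $\Gamma$ smooth. Equations (4), (17) and (13) give

$$v=-\frac1\tau\mathbb E\int\Gamma u\,d\ell+O(\sigma^2)=-\frac{\rho\sigma D}{A}\int\Gamma\sec\phi\,ds+O(\sigma^{5/4}).$$

On the innermost wall, $\Gamma\sec\phi=(\mathbf n\cdot\nabla)^2X$. Harmonicity and the boundary condition show that the normal–normal component of the Hessian of $X$ is $-d^2X/ds^2$. Direct differentiation gives $(\mathbf n\cdot\nabla)\mathbf n=-(d\ln\cos\phi/ds)\,\mathbf t$, where $\mathbf t=(\cos\phi,\sin\phi)$. Hence

$$\Gamma\sec\phi=-\frac{d^2X}{ds^2}-\frac{dX}{ds}\frac{d\ln\cos\phi}{ds}.$$

The first term integrates to zero. Since $\rho\sigma=|\zeta(1/2)|\sqrt{2D/\omega}$, Eq. (10) follows. ∎

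Results 1 and 2 give a criterion that involves only static problems. **If the integral in Eq. (8) and $G$ have opposite signs, the current reverses.**

### C. Dependence on the wall shape

We now evaluate both coefficients for small $a$. For imaginary $\mu\ne0$, let $\psi$ be the periodic solution of $\nabla^2\psi=\mu\psi$ in $\Omega_\beta$, with $\psi_y-h'\psi_x=1$ on the wall and $\psi_y=0$ on the axis. Let $U(x)$ and $V(x)$ be the wall values of $\psi$ and $\partial_xX$, and put $I(\mu)=\int_0^LVU'\,dx$.

For periodic $F$ we have $\int_{\Omega_\beta}\nabla X\cdot\nabla F=0$. Differentiating in $\beta$ and then setting $F=\psi$ gives $\int\nabla\chi\cdot\nabla\psi=-I$. Green's identities yield

$$\mu\int_{\rm wall}\Theta\,dx=\mu\int_{\Omega_\beta}\psi\chi=\int_{\rm wall}\chi\,dx+I(\mu).$$

Because $\Theta$ is analytic at $\mu=0$, it follows that

$$\alpha(\beta,\mu)=-\frac{I(\mu)-I(0)}{\mu A_\beta}. \tag{18}$$

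Write $\bar r=b+\beta$ and $c_\mu=\sqrt\mu\coth(\bar r\sqrt\mu)$. Define Fourier multipliers, acting on wave number $\kappa$, by

$$K=\kappa\coth\kappa\bar r,\qquad N=\frac{\coth(\bar r\sqrt{\kappa^2+\mu})}{\sqrt{\kappa^2+\mu}},$$

with $K=0$ on constants. Superscripts denote orders in $a$. Expanding the boundary conditions about $y=\bar r$ gives

$$X^{(1)}_y=f',\qquad X^{(2)}_y=(fX^{(1)}_x)_x,$$

$$\psi^{(1)}_y=-c_\mu f,\qquad\psi^{(2)}_y=(f\psi^{(1)}_x)_x-\mu f\psi^{(1)}-\tfrac12\mu f^2.$$

The wall values are therefore

$$V^{(1)}=-Kf,\qquad V^{(2)}=K(fKf)+ff'',\qquad U^{(1)}=f-c_\mu Nf,$$

$$U^{(2)}=N\left[-c_\mu(fNf')'+c_\mu\mu fNf-\tfrac12\mu f^2\right]-\tfrac12c_\mu f^2 .$$

Since $V^{(0)}=1$ and the multipliers are even, $I$ vanishes through order $a^2$. Its cubic coefficient is

$$I^{(3)}=\int_0^L\left[(Kf')\,U^{(2)}+V^{(2)}\,(U^{(1)})'\right]dx .$$

Take $f=\sin\kappa x+\delta\sin2\kappa x$, and let subscripts 1 and 2 denote values at $\kappa$ and $2\kappa$. After integration by parts, every term of $I^{(3)}$ has the form

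$$\int_0^Lf\,(\mathsf Af)(\mathsf Bf')\,dx=\frac{L\delta\kappa}{4}\left[(\mathsf A_1+\mathsf A_2)\mathsf B_1-2\mathsf A_1\mathsf B_2\right]$$

with even multipliers $\mathsf A$ and $\mathsf B$. Up to a term independent of $\mu$, the sum is $I^{(3)}=L\delta Q/4$, where

$$Q(\kappa,\mu)=\kappa\mu(K_2N_2-K_1N_1)+\kappa c_\mu E, \tag{19}$$

$$\begin{aligned}E={}&K_2-K_1+(5\kappa^2-K_1^2-K_1K_2)N_1+2(K_1K_2-\kappa^2)N_2\\&+(\mu-\kappa^2)K_1N_1^2+(\mu+2\kappa^2)(K_1-2K_2)N_1N_2 .\end{aligned}$$

To expand at $\mu=0$, set $\lambda=\kappa\bar r$ and $c=\coth\lambda$. In units where $\kappa=1$ we have $K_1=c$, $K_2=c+c^{-1}$ and $c_\mu=1/\lambda+\mu\lambda/3+O(\mu^2)$. At $\mu=0$,

$$E=-3c(c^2-1),\qquad K_2N_2-K_1N_1=-\tfrac14(c^2-1)(3+c^{-2}),$$

$$8\,\partial_\mu E=24c^3-15c+c^{-1}+\lambda(c^2-1)(18c^2-9+3c^{-2}).$$

Thus $\partial_\mu Q(\kappa,0)=\kappa\Psi(\lambda)$, with

$$\Psi=\frac{24c^3-15c+c^{-1}}{8\lambda}+\frac{(c^2-1)(18c^2-15+c^{-2})}{8}-\lambda c(c^2-1).$$

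The middle term is positive. The inequalities $\lambda^2(c^2-1)<1$ and $\lambda(c^2-1)<c$ then give

$$c^3<8\lambda\Psi(\lambda)<42c^3. \tag{20}$$

For the high-frequency coefficient, put $\bar r=b-b_0$. We have

$$G=-\int_0^L\frac{dX}{ds}\,\frac{g'g''}{1+g'^2}\,dx, \tag{21}$$

with $dX/ds=1-aKf+O(a^2)$. The constant 1 contributes nothing. The cubic coefficient is therefore $\int(Kf)f'f''\,dx=-L\delta\kappa^3(2K_1+K_2)/4$.

Finally, consider finite sums

$$f=\sum_{j\ge0}a_j(\sin\kappa_jx+\delta_j\sin2\kappa_jx),\qquad\kappa_j=5^jk .$$

A cubic term needs three wave numbers, one of which is the sum of the other two. Here the only such relations are $\kappa_j+\kappa_j=2\kappa_j$. The pairs therefore contribute additively, with weights $\gamma_j=a_j^3\delta_j$:

$$\alpha(\beta,\mu)=-\frac{a^3}{4\bar r}\sum_j\gamma_j\frac{Q(\kappa_j,\mu)-Q(\kappa_j,0)}{\mu}+O(a^4), \tag{22}$$

$$G=-\frac{a^3L}{4}\sum_j\gamma_j\kappa_j^4\left[3\coth\kappa_j(b-b_0)+\tanh\kappa_j(b-b_0)\right]+O(a^4). \tag{23}$$

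By smoothness, Eq. (22) holds uniformly for $|\beta|\le b_0$ and bounded imaginary $\mu$. At $\mu=0$ the quotient equals $\kappa_j\Psi(\kappa_j\bar r)$.

### D. Current reversals

**Result 3.** *Fix $\Delta\ne0$ and $0<b_0<b$.*

*(i) Let $f(x)=f_\Delta(x)+\frac15f_{-\Delta}(5x)$, with any $L$ and sufficiently small $a$. Then $v$ has the sign of $-\Delta$ at low frequency and of $+\Delta$ at high frequency.*

*(ii) For $f=f_\Delta$, with any $L$ and sufficiently small $a$, $v$ has the sign of $-\Delta$ in both limits.*

*(iii) Let $f=f_\Delta$ with $|\Delta|<2$, and take any $a$ that leaves the tube open. For sufficiently large $L$, $v$ has the sign of $-\Delta$ at high frequency.*

*Proof.* Part (ii) follows from Eqs. (8), (10), (20), (22) and (23), with $\gamma_0=\Delta/4$.

In part (i) there is a second weight $\gamma_1=-\gamma_0/125$. Equation (20) gives $\Psi(5\lambda)/25<(42/125)\Psi(\lambda)$, so the long wave fixes the sign of $\alpha(\beta,0)$ for every $\beta$. The function $\lambda(3\coth\lambda+\tanh\lambda)$ is strictly increasing, so the short wave fixes the sign of $G$.

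For part (iii), let $Y$ be the harmonic conjugate of $X$ in the narrowest cell. It equals 0 on the axis and a constant $Y_w>0$ on the wall. The function $y/g$ has the same boundary values as $Y/Y_w$, and its Laplacian is $O(L^{-2})$ together with its derivatives. The maximum principle and local boundary estimates give $dX/ds=\partial_nY=(Y_w/g)[1+O(L^{-2})]$. Integrating Eq. (21) by parts,

$$G=-\frac{Y_w}{2}\left[\int_0^L\frac{g'^3}{g^2}\,dx+O(L^{-4})\right].$$

The integral scales as $L^{-2}$. For $|\Delta|<2$, each intermediate height occurs twice per period, with slopes $p_+>0>p_-$. The integral equals $\int(p_+^2-p_-^2)\,g^{-2}\,dg$, so it suffices to find the sign of $p_++p_-$.

Write the two points as $kx=\theta\pm\vartheta$, with $0<\vartheta<\pi$. Equality of their heights means

$$\cos\theta=-\tfrac\Delta2\cos2\theta\cos\vartheta .$$

This gives $|\cos\theta|<|\cos2\theta|$. Since $\cos2\theta\le|\cos\theta|$ always holds, we must have $\cos2\theta<0$. The same relation gives $p_++p_-=-ak\Delta\cos2\theta\sin^2\vartheta$, which has the sign of $\Delta$. Thus $G$ has the sign of $-\Delta$. ∎

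The low-frequency sign in (ii) agrees with Ref. [4]. The high-frequency sign in (ii) and (iii) is opposite to the one reported there, so that sign is not a general property of the profile (2). We have not determined the sign of $G$ for the steep wall $a=0.5$, $L=1$ used in those simulations. Nor do we exclude pairs of reversals at intermediate frequencies.

With more harmonics, the whole curve can be prescribed.

**Result 4.** *Fix $b$, $L$, $D$ and $0<\omega_1<\omega_2$. For every continuous real function $\Phi$ on $[\omega_1,\omega_2]$ and every $\varepsilon>0$, there are a trigonometric polynomial $f$ and amplitudes $a,b_0>0$ such that*

$$\max_{\omega_1\le\omega\le\omega_2}\left|\frac{v(\omega)}{a^3b_0^2}-\Phi(\omega)\right|<\varepsilon. \tag{24}$$

*Proof.* Take $a_j=1$, so that the weights $\gamma_j=\delta_j$ are arbitrary real numbers. Equations (9) and (22) give, uniformly on the band and with $\bar r=b$,

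$$\lim_{a\to0}\lim_{b_0\to0}\frac{v}{a^3b_0^2}=-\frac{\omega}{8b}\sum_j\gamma_j\operatorname{Im}Q(\kappa_j,i\omega/D).$$

We must show that these sums are dense in $C[\omega_1,\omega_2]$. By the Hahn–Banach and Riesz theorems, it suffices to show that a finite signed measure $\nu$ vanishes if

$$\int\omega\operatorname{Im}Q(\kappa_j,i\omega/D)\,d\nu(\omega)=0\quad\text{for all }j. \tag{25}$$

As $\kappa\to\infty$, we have $K_l=l\kappa$ and $N_l=(l^2\kappa^2+\mu)^{-1/2}$ for $l=1,2$, up to errors that are exponentially small uniformly on the band. These quantities expand in odd powers of $\kappa$, and hence so does $E$. The term $\kappa c_\mu E$ in Eq. (19) therefore contains only even powers. The odd powers of $Q$ all come from

$$\kappa\mu(K_2N_2-K_1N_1)\sim\sum_{p\ge1}\binom{-1/2}{p}(4^{-p}-1)\,\mu^{p+1}\kappa^{1-2p},$$

and none of these coefficients is zero.

Because $\kappa_j\to\infty$, every coefficient in the asymptotic expansion of Eq. (25) must vanish. The terms $p=2,4,\dots$ give $\int\omega^{p+2}\,d\nu=0$. By the Weierstrass theorem, the powers $\omega^4,\omega^6,\dots$ span a dense subspace of $C[\omega_1,\omega_2]$. Hence $\nu=0$.

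Choosing first the $\gamma_j$, then $a$, and then $b_0$ proves Eq. (24). ∎

In particular, any assignment of directions to finitely many distinct frequencies is realized by a single wall.

### E. Dependence on temperature

Rescaling time in Eq. (3) gives the exact relation

$$v(\omega,D)=D\,v(\omega/D,1). \tag{26}$$

At fixed geometry and friction, the frequencies of all peaks and reversals are therefore proportional to $T$. Likewise, an optimal temperature is proportional to $\omega$. The corresponding exponents fitted in Ref. [4], namely $0.64$, $0.71$, $0.72$ and $0.86$, must all equal 1 in the continuous model.

One possible cause of the difference is the rejection rule used there. It does not push back a particle that the wall has overtaken, and it introduces the extra parameter $b_0\omega\sqrt{\Delta t/D}$, where $\Delta t$ is the time step. We have not tested this explanation.

Equation (26) also turns Result 4 into a statement about mixtures. Given finitely many species with distinct diffusivities and one driving frequency, some wall sends any chosen subset to the right and all the others to the left.

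## IV. Concluding Remarks

We have obtained the low- and high-frequency currents in a vibrating tube for every smooth wall and every amplitude that keeps the tube open. At high frequency the leading term is proportional to $\omega^{-1/2}$ and depends on the geometry only through the narrowest configuration. Adding a short ripple of opposite asymmetry to a weakly corrugated two-harmonic wall provably reverses the current. Further ripples approximate any continuous frequency response on a given band.

The walls in Result 4 use small amplitudes, so their currents are small, and we have not optimized them. The error bound in Eq. (10) need not be sharp. The model also omits the flow that a solid wall would drive in a liquid, and it is most directly suited to confinement by fields or by solvent-permeable walls. Within this setting, the wall shape alone can select the direction in which each species of a mixture moves.
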